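# Noise-induced chaos and noise-induced order at the edge of chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lyapunov coefficient vanishes at the Feigenbaum attractor of unimodal maps of any nonlinearity $\zeta>1$. Weak noise is commonly expected to replace the $q$-exponential sensitivity of this state by exponential growth after a crossover time $t_x$. We prove that the outcome depends on $\zeta$. For $\zeta$ close to $1$ and all sufficiently weak Gaussian noise, the Lyapunov coefficient is positive and of order $(\zeta-1)|\ln(\zeta-1)|/t_x$. For large $\zeta$ and all sufficiently weak noise it is *negative* and of order $1/t_x$, with an amplitude that grows at least as $\ln\zeta$. The proofs are analytic, allow non-integer $\zeta$, and do not assume convergence of renormalization.

## 1. Introduction

At the accumulation point of period doublings, the sensitivity to initial conditions $\xi_t$ grows as a power of time along suitable subsequences. Robledo [1] reviews this behavior for every nonlinearity $\zeta>1$ in terms of $q$-exponentials. For the logistic map with additive noise of amplitude $\sigma$, he argues that the power law lasts up to a time $t_x(\sigma)$ and then gives way to exponential growth. That second regime is his analog of the $\alpha$ relaxation of a supercooled liquid [1, 2].

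This picture rests on the scaling theory of Crutchfield, Nauenberg and Rudnick [3] and of Shraiman, Wayne and Martin [4]. Scaling predicts a Lyapunov coefficient of size $1/t_x$, but its positive sign was obtained numerically. On the rigorous side, Vul, Sinai and Khanin [5] studied the growth of the effective noise and the convergence of the stationary measure. Díaz-Espinosa and de la Llave [6] proved a central limit theorem for times well below $t_x$. We know of no result that fixes the sign beyond $t_x$ for any $\zeta$.

Signs have been established in other settings. Positive coefficients are known for predominantly expanding maps [7, 8]. The noise-induced order of Matsumoto and Tsuda [9] has been proved with computer assistance at specified noise amplitudes [10, 11]. Nisoli [12] proved it for maps of order $\zeta>2.68$ under *strong* noise, when the stationary density is nearly uniform. None of these results reaches the limit $\sigma\to0$ at the onset of chaos, where expansion and contraction cancel on every scale.

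Here we determine the sign, and the size in terms of $t_x$, at both ends of the range of $\zeta$. The two signs are opposite. Section 2 states the result. Section 3 obtains bounds on the attractor that are uniform in $\zeta$. Sections 4 and 5 decompose a stationary trajectory into noisy cycles, and Section 6 adds up their contributions.

## 2. Sensitivity at the noise-perturbed onset of chaos

Let $f(x)=1-\mu|x|^\zeta$, where $\mu\in(1,2)$ is any value at which $f$ is infinitely renormalizable under period doubling. Fix $L>1$ with $f(L)>-L$, so that $f$ maps $[-L,L]$ into its interior. We consider

$$x_{t+1}=\Pi\big(f(x_t)+\sigma\chi_{t+1}\big),\tag{1}$$

where the $\chi_t$ are independent standard Gaussians and $\Pi$ reflects at $\pm L$. The transition density is bounded away from zero and is $O(1/\sigma)$. Hence there is a unique stationary measure $\nu$, and for every $x_0\ne0$, almost surely,

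$$\lambda(\sigma)\equiv\lim_{t\to\infty}\frac1t\ln\xi_t=\int\ln|f'|\,d\nu,\qquad \xi_t=\left|\frac{\partial x_t}{\partial x_0}\right|.\tag{2}$$

Put $d_k=|f^{2^k}(0)|$. Among the $2^k$ bands that cover the attractor, the one ending at $x=1$ has length $\mu d_k^\zeta$. The linearized noise gathered in $2^k$ steps, referred to this band, has relative size $\epsilon_k$, where

$$\epsilon_k^2=\frac{\sigma^2}{(\mu d_k^\zeta)^2}\sum_{j=0}^{2^k-1}|(f^j)'(1)|^{-2}.\tag{3}$$

The crossover time is $t_x=2^N$, where $N$ is the largest $k$ with $\epsilon_k\le1$. For $\zeta=2$ one has $\epsilon_k\sim\sigma\kappa^k$ with $\kappa\simeq6.62$ [3–5], which gives the law $t_x\sim\sigma^{-\ln2/\ln\kappa}$ of Ref. [1].

**Theorem.** *There are absolute constants $\eta_0,\zeta_0,c>0$ for which the following holds for all sufficiently small $\sigma$, the threshold depending on the map and on $L$.*

*(I) If $\eta=\zeta-1\in(0,\eta_0)$ and $\gamma=\eta\ln(1/\eta)$, then*

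$$\gamma/7\le t_x\lambda(\sigma)\le3\gamma.\tag{4}$$

*(II) If $\zeta\ge\zeta_0$, there is a constant $C_\zeta$, independent of $\sigma$, such that*

$$-C_\zeta\le t_x\lambda(\sigma)\le-c\ln\zeta.\tag{5}$$

*In both cases $t_x$ lies between two positive powers of $1/\sigma$.*

We treat the two cases together as far as possible. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\asymp$ means comparability up to such constants. Constants $c_\zeta,C_\zeta$ may depend on the map and on $L$. In case I, $o(1)$ tends to zero with $\eta$, uniformly in the level $k$.

## 3. Geometry of the attractor at small and large nonlinearity

At level $k$ write $T=2^k$, $r_k=d_{k+1}/d_k$, $\tau_k=r_k^\zeta$, and

$$\Psi_{k,j}(y)=f^j(1-\mu d_k^\zeta y),\qquad\Phi_k=\frac{\Psi_{k,T-1}}{f^T(0)},\qquad H_k=|\Phi_k|^\zeta.$$

We drop the index $k$ when it is fixed. The map $H_k$ is the return map in the coordinate $y$, since $\Psi_T=\Psi_0\circ H$. Also $\Phi_k(0)=1$, $\Phi_k(1)=-r_k$, and

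$$\Psi_{k+1,j}(y)=\Psi_{k,j}(\tau_ky),\quad\Psi_{k+1,T+j}(y)=\Psi_{k,j}(H_k(\tau_ky)),\quad H_{k+1}(y)=\frac{H_k^2(\tau_ky)}{\tau_k}.\tag{6}$$

Set $b_k=H_k(\tau_k)$, $A_k=|H_k'(0)|$, $B_k=|H_k'(1)|$ and $\Gamma_k=\sum_{j<T}(\Psi_{k,j}')^{-2}$. Then $\epsilon_k^2=\sigma^2\Gamma_k(0)$, and Eq. (6) gives

$$A_{k+1}=A_kB_k,\quad B_{k+1}=|H_k'(\tau_k)H_k'(b_k)|,\quad\Gamma_{k+1}(0)=\frac{\Gamma_k(0)+A_k^{-2}\Gamma_k(1)}{\tau_k^2}.\tag{7}$$

We recall some standard facts [13]. The map $H_k$ decreases from $1$ to $0$ on $[0,y_k^*]$ and increases from $0$ to $\tau_k$ on $[y_k^*,1]$. It has a fixed point $p_k$, and

$$0<\tau_k<p_k<b_k<y_k^*<1,\qquad H_k(b_k)=\tau_k\tau_{k+1}.$$

The topological entropy is zero, and by Singer's theorem every cycle is repelling. Consequently

$$H_k^2(y)<y\qquad(\tau_k\le y<p_k),\tag{8}$$

for otherwise $H_k^2$ would have a non-repelling fixed point. So every point of $[0,1]$ except $p_k$ eventually enters $[0,\tau_k]$. It follows that all but countably many points of $[-L,L]$ visit $\Psi_{k,0}([0,1])$ for every $k$.

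A composition $\phi$ of maps $f+\text{const}$ that avoids the critical point has nonpositive Schwarzian derivative. We use three consequences [13]:

- The minimum of $|\phi'|$ on an interval is attained at an endpoint.
- The cross-ratio $(y_3-y_2)(y_4-y_1)/[(y_2-y_1)(y_4-y_3)]$ of four ordered points does not decrease under $\phi$.
- The function $|\phi'|^{1/2}$ is concave as a function of the image point.

Concavity implies the Koebe lemma: the distortion $\max|\phi'|/\min|\phi'|$ on $J$ is bounded in terms of the relative room left on both sides of $\phi(J)$ in the range of $\phi$. It gives $|(\phi^{-1})''|\le2|(\phi^{-1})'|/\rho$ at distance $\rho$ from the ends of the range. Finally, if $y_2$ lies between $y$ and $y_1$, and $x,x_2,x_1$ are the images of $y,y_2,y_1$, integration of $1/|\phi'|$ from $x$ to $x_2$ gives

$$|\phi'(y)|\le\frac{|x-x_1|\,|x-x_2|}{|x_1-x_2|\,|y-y_2|}.\tag{9}$$

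**Lemma 1.** *In each case there are absolute constants $K\ge2$ and $a>0$, and a level $k_0(\zeta)\ge1$, with the properties below for $k\ge k_0$. Write $W_i=[-ia,1+2Kia]$ for $1\le i\le4$. Put $Y=[-a,3/4]$ in case I and $Y=[-a,b_k]$ in case II.*

*(a) The $\Psi_j$, $j<T$, are diffeomorphisms from $W_4$ into $(-L,L)$. Their distortion is at most $2$ in case I and at most $C_\zeta$ in case II. The map $H$ is $K$-Lipschitz on $W_4$, with $\tau_k\le2/3$ and $b_k-\tau_k\ge30K^2a$.*

*(b) $|\Psi_j|^\zeta>(1+2Ka)d_k^\zeta$ on $W_4$ for $j\le T-2$.*

*(c) On the $2a$-neighborhood of $Y$ we have $\Phi>0$ and $|H'|\ge c$, and the $\Psi_j$, $j\le T$, have distortion at most $C$.*

*(d) $\sum_{j<T}\max_{W_4}(\Psi_j')^{-2}\le C\Gamma_k(0)$ and $\epsilon_k\le\tau_k\epsilon_{k+1}\le C\epsilon_k$.*

*(e) In case I, $\tau_k=(1+o(1))\gamma$ and $\epsilon_{k+1}/\epsilon_k=(\sqrt2+o(1))/\gamma$. Moreover $\ln|\Phi'|=(1+o(1))\gamma$ and $\sum_{j\le T-2}\max|\Psi_j'/\Psi_j|\le1$ on $W_4$, and*

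$$|H(y)-p_k|\ge(1+\gamma/2)|y-p_k|\qquad(0\le y\le y_k^*).\tag{10}$$

*(f) In case II, $\tau_k\ge c$ and $y_k^*-b_k\ge c$. On $W_4$ we have $|\Phi'|\ge c/\zeta$ and $|\Phi|<R\equiv(3/2)^{1/\zeta}$.*

Note that (a) implies $H(W_i)\subset[0,1+Kia]$.

For fixed points of renormalization, the asymptotics in (e) are due to Collet, Eckmann and Lanford [14], and bounds uniform in large $\zeta$ to Levin and Świątek [15]. We need such bounds along the renormalizations of $f$ itself. The derivative estimate (12) below is adapted from Ref. [15].

*Proof in case I.* Work on $W=[-1/2,3/2]$ and let $\Sigma_k=\sum_{j\le T-2}\max_W|\Psi_j'/\Psi_j|$, so that $\Sigma_0=0$. Suppose $\Sigma_k\le1$. Since $(\ln|\Psi_j'|)'=\eta\sum_{i<j}\Psi_i'/\Psi_i$, each $\Psi_j$ has distortion $e^{O(\eta)}$. Therefore

$$\Phi_k'=-(1+r_k)e^{O(\eta)},\qquad H_k(y)=|1-(1+r_k)y|+O(\eta).$$

The tent map on the right has entropy $\ln(1+r_k)$, whereas $H_k$ has entropy zero. Entropy is lower semicontinuous under uniform convergence of interval maps [16], so $r_k=o(1)$. Then $\Phi_k=1+o(1)$ on $\tau_kW$, and Eq. (6) gives $\Sigma_{k+1}\le4\tau_k\le1$. By induction these estimates hold at every level.

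The first identity in (7) now reads

$$\ln(1+r_{k+1})-\ln(1+r_k)=\ln(1+r_k)+\eta\ln r_k+O(\eta).$$

Fix a small $\theta>0$. The function $\ln(1+r)+\eta\ln r$ is increasing, and it equals $(\pm\theta+o(1))\gamma$ at $r=(1\pm\theta)\gamma$. If some $r_k$ lay outside $[(1-\theta)\gamma,(1+\theta)\gamma]$, then $\ln(1+r)$ would move further away by at least $\theta\gamma/2$ at every later level. This contradicts $0<r<1$. Hence both $r_k$ and $\tau_k$ equal $(1+o(1))\gamma$.

It follows that $\ln|H'|=(1+o(1))\gamma+\eta\ln|\Phi|$. The mean of $\ln|\Phi|$ between $p_k=1/2+o(1)$ and any $y\in[0,y_k^*]$ is at least $-C$, so Jensen's inequality gives (10). The ratio $\epsilon_{k+1}/\epsilon_k$ follows from (7). The other assertions, except (b), are immediate with $K=2$ and $a$ small. For large $k$, $\Psi_0(W_4)$ lies in the forward-invariant interval $(-L,L)$.

*Proof in case II.* We assume $\zeta\ge24$ and proceed in four steps.

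*Range of $\Phi_k$.* For $k\ge1$ there is an interval $J_k\supset[0,1]$ on which $\Psi_0,\dots,\Psi_{T-2}$ have no zero, and which $\Phi_k$ maps onto $(-1/r_{k-1},1/r_{k-1})$. To see this, start from $J_0=\mathbb R$, and let $J'\subset J_k$ be the preimage of $(-1,1)$ under $\Phi_k$.

For $k\ge1$ we have $J'\subset(0,1/\tau_{k-1})$, because $\Psi_{k,T/2-1}$ vanishes at $y_{k-1}^*/\tau_{k-1}$. The decreasing branch of $H_k$ covers $(0,1/\tau_{k-1})$, and it covers all of $(0,\infty)$ when $k=0$. Take $\tau_kJ_{k+1}$ to be the preimage of $J'$ under this branch, and use $\Phi_{k+1}(y)=-\Phi_k(H_k(\tau_ky))/r_k$.

*Upper bound on $\tau_k$.* Apply the cross-ratio inequality to the left end of $J_k$ and the points $0,\tau_k,y_k^*$. Using $b_k>\tau_k$ and Bernoulli's inequality, we get

$$\frac{\tau_k}{1-\tau_k}\le\frac{b_k^{-1/\zeta}-1}{1-r_{k-1}}\le\frac{1/\tau_k-1}{1-\tau_{k-1}}.$$

Thus $\tau_k\le1/(1+\sqrt{1-\tau_{k-1}})$. Iteration gives $\limsup\tau_k\le(\sqrt5-1)/2$. For large $k$, therefore, $\tau_k\le2/3$ and $\Phi_k$ covers $(-R,R)$. Note that $1/3\le\zeta(R-1)\le1/2$.

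*Lower bound on $\tau_k$.* Let $\psi(x)$ be the value of $|\Phi_k'|$ at $\Phi_k^{-1}(x)$, so that $A_k=\zeta\psi(1)$. By concavity, for $x$ between $0$ and $x'\in(-R,R)$,

$$\tfrac14\psi(x')\le\psi(x)\le\psi(x')\left(\frac{R-|x|}{R-|x'|}\right)^2.\tag{11}$$

Put $\theta_k=\ln(1/\tau_k)$. Take $x'=1$ and integrate $1/\psi$ over $[b_k^{1/\zeta},1]$ and over $[0,1]$. The two integrals equal $\tau_k$ and $y_k^*<1$. They give, respectively,

$$A_k\le4\theta_k/\tau_k,\qquad A_k\ge\zeta(1-1/R)\ge1/3.$$

For $0<y<y_k^*$ and $h=H_k(y)$, inequality (9) with $x_2=1$ and $x_1\to R$ gives

$$|H_k'(y)|\le\frac{h^{1-1/\zeta}}{y}\,\ln\frac1h\,\Big(1+3\ln\frac1h\Big).\tag{12}$$

Let $\Theta=\max(\theta_{k-2},\theta_{k-1},\theta_k)$. Inserting (12) into the second identity of (7) yields $B_i\le\tau_ie^{3\Theta/\zeta}(1+6\Theta)^4$ for $i=k-1,k$. Hence

$$\tfrac13\le A_{k+1}=A_{k-1}B_{k-1}B_k\le4\Theta\,\tau_k\,e^{6\Theta/\zeta}(1+6\Theta)^8.$$

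This implies $\theta_k\le C+\Theta/2$, so $\limsup\theta_k\le2C$. For large $k$ we conclude that $\tau_k\asymp A_k\asymp B_k\asymp1$.

*Consequences.* We now have $\zeta\psi(1)\asymp\zeta\psi(-r_k)\asymp1$ and $\zeta(R-r_k)\asymp1$. By (11), $\zeta\psi(x)\le C[1+\zeta(R-|x|)]^2$ on $(-R,R)$, and $\zeta\psi(x)\ge c$ when $|x|^\zeta\le5/4$. So $H_k$ is $K$-Lipschitz on $\Phi_k^{-1}(-R,R)$ for an absolute $K$. This interval therefore extends at least $1/(2K)$ beyond each end of $[0,1]$. The Lipschitz bound also gives

$$K(b_k-\tau_k)\ge\tau_k(1-\tau_{k+1}),\qquad K(y_k^*-b_k)\ge\tau_k\tau_{k+1}.$$

For small $a$ we obtain (f) and, by the Koebe lemma, (a).

On $[-4a,b_k+2a]$ and on $[1,1+8Ka]$ we have $c\le H\le5/4$. The image of either interval under $\Phi$ has length at most $C/\zeta$, with room at least $c/\zeta$ on both sides. The Koebe lemma applies to $\Phi$ and to each iterate carrying $\Psi_j$ to $\Psi_{T-1}$. Thus every $\Psi_j$, $j<T$, has distortion at most $C$ on these two intervals, and (c) follows.

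Call $\bar\Gamma_k$ the sum in (d). Each maximum in it is attained at an endpoint of $W_4$, so

$$\bar\Gamma_k\le C[\Gamma_k(0)+\Gamma_k(1)]\le C\Gamma_{k+1}(0).$$

Equation (6) gives $\bar\Gamma_{k+1}\le C\bar\Gamma_k$. Together these yield $\bar\Gamma_{k+1}\le C\Gamma_{k+1}(0)$, and then $\Gamma_{k+1}(0)\le C\Gamma_k(0)$. With (7), this proves (d).

*Proof of (b) in both cases.* Let $\varrho_k>0$ be the minimum of $|\Psi_j|^\zeta/d_k^\zeta$ over $W_4$ and $j\le T-2$. On $\tau_kW_4$ we have $H_k\ge b_k-8K^2a$. Equation (6) then gives $\varrho_{k+1}\ge\min(\tfrac32\varrho_k,\,1+22K^2a)$. So (b) holds once $k_0$ is increased. ∎

By (d) and (e) or (f), the ratios $\epsilon_{k+1}/\epsilon_k$ lie between $3/2$ and $C_\zeta$. This proves the last assertion of the theorem.

## 4. Dynamics along one noisy cycle

Fix $k\ge k_0$ and write $\epsilon=\epsilon_k$. A *cycle* of level $k$ consists of $T$ steps of (1), from $x_0=\Psi_0(y)$ to $x_T=\Psi_0(y')$. We call the orbit *$\delta$-tracked* if

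$$x_j=\Psi_j(u_j),\quad|u_j-y|\le\delta\quad(j<T),\qquad|y'-H(u_{T-1})|\le\delta.$$

In that event $|y'-H(y)|\le(K+1)\delta$. The tracked orbits used below stay inside $(-L,L)$, so reflection does not affect them.

**Lemma 2.** *Let $y\in W_3$ and $0<\delta\le a/2$. Replace the noise vector $\chi$ by $\chi+v$, where $v$ is deterministic and $\epsilon|v|\le c\delta$ in the Euclidean norm. Then the orbit is $\delta$-tracked with probability at least $1-4e^{-c\delta^2/\epsilon^2}$. The same holds if some of the $\chi_j$ are set to zero.*

*Proof.* Put $m_j=\min_{W_4}|\Psi_j'|$ for $j<T$, $m_T=m_0$, and $w_j=\sigma/m_j$. By Lemma 1(d), $w^2\equiv\sum_{j=1}^Tw_j^2\le C\epsilon^2$. Write $\tilde\chi=\chi+v$.

While $|u_{j-1}-y|\le\delta$, the point $f(x_{j-1})=\Psi_j(u_{j-1})$ is at distance at least $am_j/2$ from the ends of $\Psi_j(W_4)$. If also $w_j|\tilde\chi_j|\le a/4$, Taylor's formula for $\Psi_j^{-1}$ gives

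$$u_j-u_{j-1}=\frac{\sigma\tilde\chi_j}{\Psi_j'(u_{j-1})}+O(w_j^2\tilde\chi_j^2).$$

The terms $\sigma\chi_j/\Psi_j'(u_{j-1})$, stopped when tracking fails, form a martingale with conditionally Gaussian increments and total variance at most $w^2$. Its modulus exceeds a given $\theta$ with probability at most $2e^{-\theta^2/2w^2}$. Moreover

$$\mathbb E\exp\Big(\frac1{4w^2}\sum_j w_j^2\chi_j^2\Big)\le e^{1/2},$$

so $\sum w_j^2\chi_j^2>\theta^2$ has probability at most $2e^{-\theta^2/4w^2}$. The vector $v$ adds at most $w|v|$ to the linear sum and to $(\sum w_j^2\chi_j^2)^{1/2}$. Take $\theta$ to be a small absolute multiple of $\delta$. Outside the two exceptional events, induction on $j$ gives tracking. The last step is covered by $|y'-H(u_{T-1})|=w_T|\tilde\chi_T|$. ∎

We shall also use monotonicity. At each step where $\Psi_j$ has a fixed sign, extend the corresponding branch of $f$ to a homeomorphism of $\mathbb R$. Let $h$ be a vector with $\operatorname{sgn}h_j=\operatorname{sgn}\Psi_j'$. For the extended dynamics with noise $\chi+sh$, the quantity $(\operatorname{sgn}\Psi_j')\,x_j$ increases with both $y$ and $s$. An orbit sandwiched between two tracked orbits therefore follows the true dynamics.

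From now on $\epsilon\le\epsilon_*$, where $\epsilon_*$ is a sufficiently small absolute constant.

**Lemma 3.** *If $y\in Y$, the density of $y'$ is at least $(c/\epsilon)\exp[-C(y'-H(y))^2/\epsilon^2]$ on the interval $|y'-H(y)|\le c$.*

*Proof.* Let $h$ be the unit vector proportional to $(1/\Psi_j'(y))_{1\le j\le T}$. By Lemma 1(c), $\sigma^2\sum_{j=1}^T\Psi_j'(y)^{-2}\asymp\epsilon^2$.

Take $s_0=c/\epsilon$. By Lemma 2, the following hold together with probability at least $1/2$:

- The ten orbits with initial points $y+ia/2$, $|i|\le2$, and noises $\chi\pm s_0h$ stay within $a/10$ of their initial points in the coordinates $\Psi_j^{-1}$, $j\le T$.
- For the unshifted orbit of $y$, $|y'-H(y)|\le C\epsilon$.
- $|\chi\cdot h|\le C$.

By monotonicity, the first property persists for every shift $|s|\le s_0$. The map from time $j$ to time $T$ is then a diffeomorphism between the images of $[y-a,y+a]$. Applying the Koebe lemma on the image of $[y-a/2,y+a/2]$ gives $|\partial y'/\partial x_j|\asymp1/|\Psi_j'(y)|$. All contributions to $dy'/ds$ have the same sign, so $|dy'/ds|\asymp\epsilon$ on $[-s_0,s_0]$.

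Each value $v$ with $|v-H(y)|\le c$ is thus attained at some $|s|\le C(1+|v-H(y)|/\epsilon)$. Now condition on the component of $\chi$ orthogonal to $h$. With probability at least $1/2$, the resulting line meets the event above. The coordinate along that line is a standard Gaussian, and a change of variable proves the claim. ∎

Let $V_k=\Psi_{k,0}(W_1)$ and $\delta_0=a/(10K)$. We call a cycle of level $k$ *good* if three conditions hold:

- It starts in $V_k$.
- Its orbit and the orbits of the six endpoints of $W_1,W_2,W_3$, all driven by the same noise, are $\delta_0$-tracked.
- If $k>k_0$, both of its halves are good cycles of level $k-1$.

A good cycle ends in $V_k$. By Lemma 1(b), it does not visit $V_k$ in between.

When the six endpoints are tracked, the map $\phi:y\mapsto x_{T-1}/f^T(0)$ is a decreasing diffeomorphism on $W_3$. Put $z=\phi(y)$. The logarithmic stretching over the cycle is

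$$\ell=\sum_{j<T}\ln|f'(x_j)|=\ln\big(\zeta|z|^{\zeta-1}|\phi'(y)|\big).$$

**Lemma 4.** *Let $y\in W_1$. Let $D$ denote a constant that is absolute in case I and of the form $C_\zeta$ in case II.*

*(a) The cycle fails to be good with probability at most $\beta_k=e^{-c/\epsilon_k^2}$.*

*(b) $\mathbb P(\text{good},\,|z|\le r)\le Dr/\epsilon$ for all $r>0$.*

*(c) In case I, a good cycle has $\ell=(1+o(1))\gamma+\eta\ln|z|$.*

*(d) In case II, whenever the six endpoints are tracked,*

$$c_\zeta\le|\phi'(u)|\le C\zeta\,(R-|\phi(u)|)^2\qquad(u\in W_1).\tag{13}$$

*Proof.* (a) The failure probability at level $k$ is at most twice that at level $k-1$, plus $28e^{-c/\epsilon_k^2}$. Since $\epsilon_{k-i}\le(2/3)^i\epsilon_k$, it is at most

$$28\sum_{i\ge0}2^i\exp[-c(9/4)^i/\epsilon_k^2].$$

This has the required form, with a smaller $c$.

(b) On a good cycle, apply the Koebe lemma to the map from time $j$ to time $T-1$, using the images of $W_2\subset W_3$. With Lemma 1(a), this gives

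$$|\partial z/\partial x_j|\ge1/(D|\Psi_j'(0)|),\qquad0\le j<T.\tag{14}$$

Let $h$ be the unit vector proportional to $(1/\Psi_j'(0))_{1\le j<T}$. Since $|\Psi_1'(0)|=\mu\zeta|\Psi_0'|$, omitting $j=0$ reduces $\Gamma_k(0)$ by a factor of at most $1+4\zeta^2$. Hence $|dz/ds|\ge\epsilon/D$ wherever the cycle is good.

In the extended dynamics, $z$ is monotone along every line parallel to $h$. So the good points of such a line with $|z|\le r$ have total length at most $2Dr/\epsilon$. The Gaussian density is less than $1$, which proves (b).

(c) By Lemma 1(e),

$$\left|\ln\frac{\phi'(y)}{\Phi'(y)}\right|\le\eta\sum_{j\le T-2}\left|\ln\frac{\Psi_j(u_j)}{\Psi_j(y)}\right|\le\eta,$$

and $\eta=o(\gamma)$.

(d) The lower bound follows as in (14) with $j=0$. If $\phi(u)\ge0$, use (9) with $y_2=-2a$ and $y_1=-3a$. By Lemma 1(f), their images are less than $R$ and differ by at least $c/\zeta$. This gives the upper bound. If $\phi(u)<0$, use the right endpoints of $W_2$ and $W_3$ instead. ∎

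## 5. Link between noisy cycles and the stationary state

Let $n$ be the largest level with $\epsilon_n\le\gamma^{2/3}$ in case I, and the largest with $\epsilon_n\le\epsilon_*$ in case II. By Lemma 1,

$$\text{(I)}\quad\epsilon_n\ge\tfrac12\gamma^{5/3},\quad t_x/2^n\in\{1,2\};\qquad\quad\text{(II)}\quad\epsilon_n\ge c,\quad t_x\asymp2^n.\tag{15}$$

We show that good cycles of level $n$ fill most of the time. The difficulty is that a fluctuation may send the orbit to a coarser level, where it can linger near a repelling periodic orbit.

**Lemma 5.** *Let $k_0\le k<n$. There is an integer $N_k\le\epsilon_{k+1}^{-7/4}$ such that an orbit starting anywhere in $V_k$ lies in $V_{k+1}$ at one of the times $T,2T,\dots,N_kT$ with probability at least $c^{N_k}$.*

*Proof.* In the coordinate of level $k$, $V_{k+1}$ is $\tau_kW_1\supset[-a\tau_k,\tau_k]$. We use two kinds of move.

A *quiet move* is a cycle with $|y'-H(y)|\le C_1\epsilon$, where $C_1\ge2$ is absolute. By Lemma 2 it has probability at least $1/2$ from any $y\in W_1$. A *push* is a cycle in which $y'$ lies beyond $H(y)$, on the side away from $p_k$, by an amount in $[\epsilon,2\epsilon]$. By Lemma 3 it has probability at least $c$ from any $y\in Y$.

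Since $\epsilon\le\tau_k\epsilon_*$, we may assume $C_1\epsilon\le a\tau_k$ and $b_k+C_1\epsilon\le1$. A quiet move from $[b_k,1]$ ends in $[-a\tau_k,\tau_k]$. A quiet move from $(1,1+2Ka]$ ends in $[-a\tau_k,b_k]$. So within two quiet moves the orbit reaches either $V_{k+1}$ or the gap $[\tau_k,b_k]$. Once it leaves the gap by one of our moves, it reaches $V_{k+1}$ after at most one more.

In case II we push repeatedly. By (8), two pushes from $y\in[\tau_k,p_k]$ either leave the gap or lead to a point at most $y-\epsilon$. The gap is left within $C/\epsilon\le C/\epsilon_{k+1}$ moves.

In case I we push when $|y-p_k|\le1/5$ and move quietly otherwise. Here $C_1\epsilon\le\gamma/20$. By (10), the distance from $p_k$ becomes at least $\epsilon$ and then grows by a factor of at least $1+\gamma/4$ at each move. The gap is left within

$$C\gamma^{-1}\ln(1/\epsilon)\le C\epsilon_{k+1}^{-3/2}\ln(1/\epsilon_{k+1})$$

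moves. Both counts are below $\epsilon_{k+1}^{-7/4}$ when $\epsilon_*$ is small. ∎

Consider now the stationary process $(x_t,\chi_t)_{t\in\mathbb Z}$ and its good cycles of levels $k_0,\dots,n$. Each occupies a time interval $[t,t+2^k)$. Distinct good cycles of one level are disjoint, since a good cycle does not revisit $V_k$ before its end. Every good cycle is tiled by good cycles of each lower level. Hence the *maximal* good cycles, those contained in no larger one, are disjoint.

Let $G_k$ be the event that a good cycle of level $k$ starts at time $0$, and $M_k$ the event that a maximal one does. Thus $M_n=G_n$. Let $O$ be the event that time $0$ belongs to no good cycle. Stationarity gives, for every $\nu$-integrable function $g$,

$$\int g\,d\nu=\sum_{k=k_0}^n\mathbb E\Big[\sum_{j<2^k}g(x_j);\,M_k\Big]+\mathbb E[g(x_0);\,O].\tag{16}$$

Disjointness gives $\mathbb P(G_k)\le2^{-k}$. By Lemma 4(a), $\nu(V_k)\le2^{1-k}$.

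**Lemma 6.** *For $k_0\le k<n$ and small $\sigma$,*

$$\mathbb P(M_k)\le2^{-k}e^{-c/\epsilon_{k+1}^2},\qquad\mathbb P(O)\le e^{-c_\zeta/\sigma^2}.$$

*Proof.* Let $E$ be the event that $x_0\in V_k$ while $x_0,x_{-T}\notin V_{k+1}$. If $M_k$ occurs and $E$ does not, then a cycle of level $k+1$ that starts in $V_{k+1}$ at time $0$ or $-T$ fails to be good. Therefore

$$\mathbb P(M_k)\le\mathbb P(E)+2\nu(V_{k+1})\beta_{k+1}.$$

Given $E$, Lemma 5 provides, with probability at least $c^{N_k}$, a first $i\in[1,N_k]$ with $x_{iT}\in V_{k+1}$. For this $i$ we have $x_{(i-2)T}\notin V_{k+1}$. In a stationary process, entrances and exits have equal probability. So

$$c^{N_k}\,\mathbb P(E)\le N_k\,\mathbb P(x_0\in V_{k+1},\ x_{2T}\notin V_{k+1})\le N_k\,\nu(V_{k+1})\beta_{k+1}.$$

Since $N_k\le\epsilon_{k+1}^{-7/4}$, the factor $\beta_{k+1}$ dominates. This proves the first bound.

For the second we use the small-kick argument of Freidlin and Wentzell [17]. Put $T_0=2^{k_0}$ and $V=V_{k_0}$. The points whose noiseless orbits enter the interior of $V$ form an open dense set, by the remark after (8).

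Fix $\theta>0$. By compactness there is an $N'$ such that, from any point and for small $\sigma$, the noisy orbit enters $V$ within $N'$ steps with probability at least $e^{-\theta^2/\sigma^2}$. It suffices to make one kick of size at most $\theta$ into one of finitely many fixed intervals, followed by small noise.

Let $E'$ be the event that none of $x_{1-T_0},\dots,x_0$ lies in $V$. The entrance argument gives

$$\mathbb P(E')\le N'e^{\theta^2/\sigma^2}\beta_{k_0},\qquad\mathbb P(O)\le\mathbb P(E')+T_0\beta_{k_0}.$$

Since $\beta_{k_0}=e^{-c_\zeta/\sigma^2}$, a small choice of $\theta$ finishes the proof. ∎

We record three consequences. First, Eq. (16) with $g=1$ and the geometric growth of $\epsilon_k$ give

$$2^n\,\mathbb P(G_n)\ge1-e^{-c/\epsilon_n^2}-\mathbb P(O),\qquad\sum_{k=k_0}^n\mathbb P(M_k)\le2^{1-n}.\tag{17}$$

In particular $\nu(V_n)\ge2^{-n-1}$.

Second, Lemma 4(b)–(d) gives $\mathbb E[\ell^2;G_k]\le D\,2^{-k}\ln^2(1/\epsilon_k)$. Also $\ln(1/\epsilon_k)\le3\ln(1/\epsilon_{k+1})$ for $k<n$. The Cauchy–Schwarz inequality and Lemma 6 then yield

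$$\sum_{k<n}\mathbb E[|\ell|;M_k]\le D\,2^{-n}e^{-c/\epsilon_n^2}.\tag{18}$$

Third, the density of $\nu$ is $O(1/\sigma)$, so

$$\mathbb E\big[\,|\ln|f'(x_0)||\,;O\big]\le C_\zeta\sigma^{-1/2}\,\mathbb P(O)^{1/2}.\tag{19}$$

This vanishes faster than any power of $\sigma$, and is negligible compared with $2^{-n}$.

## 6. Chaos and order beyond the crossover time

**Small nonlinearity.** In case I we have $e^{-c/\epsilon_n^2}=o(\gamma)$. Equations (16)–(19) and Lemma 4(c) give, for small $\sigma$,

$$2^n\lambda=(1+o(1))\gamma-\eta\,2^n\,\mathbb E[\ln^+(1/|z|);G_n].\tag{20}$$

The upper bound in (4) follows from (15).

For the lower bound, split $V_n$ into the part $V^+$ where $y\ge3/4$ and the remainder $V^-$. A good cycle from $V^-$ has $|z|\ge1/8$. A good cycle from $V^+$ ends in $V^-$. By stationarity, $(1-\beta_n)\nu(V^+)\le\nu(V^-)$, and so $\nu(V^+)\le(\tfrac12+o(1))2^{-n}$.

From any starting point, Lemma 4(b) and (15) give

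$$\mathbb E[\ln^+(1/|z|);\text{good}]\le\ln(1/\epsilon_n)+C\le(\tfrac53+o(1))\ln(1/\eta).$$

The negative term in (20) is therefore at most $(\tfrac56+o(1))\gamma$ in modulus. Thus $2^n\lambda\ge(\tfrac16-o(1))\gamma$, which proves (4).

**Large nonlinearity.** The lower bound in (5) follows from (15)–(19) and the bound on $\mathbb E[\ell^2;G_n]$. For the upper bound, define

$$g(x)=\ln|f'(x)|+\frac\zeta2\ln^+\frac{d_n}{|x|}.$$

This function is bounded above by $C_\zeta$, uniformly in $n$.

In a good cycle of level $k\le n$, only the last point $x_{T-1}$ can have modulus less than $d_n$, by Lemma 1(b). Put $\Lambda=\zeta\ln^+(1/|z|)$. Then $\zeta(R-|z|)\le1+\Lambda$, and (13) gives

$$\sum_{j<T}g(x_j)\le C+2\ln(1+\Lambda)-\Big(\frac12-\frac1\zeta\Big)\Lambda\le C.$$

By (16), (17) and Lemma 6, $\int g\,d\nu\le C2^{-n}$. That is,

$$\lambda\le C\,2^{-n}-\frac\zeta2\int\ln^+\frac{d_n}{|x|}\,d\nu.\tag{21}$$

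It remains to bound the integral from below. Let $x_0$ be any point of $V_n$, and put $k=n-m$, where $m\ge1$ is an absolute integer. In the coordinate of level $k$, the set $V_n$ is $\theta W_1\subset Y$, with $\theta=\tau_k\cdots\tau_{n-1}$. Choose $m$ so large that $H_k(\theta W_1)$ is shorter than the constant bounding $|y'-H(y)|$ in Lemma 3. Both $\theta$ and $\epsilon_k$ are bounded below by absolute constants.

By Lemma 3, after one cycle of level $k$ the density of $y'$ is at least $c$ on all of $H_k(\theta W_1)$. Since $|H_k'|\ge c$ on $Y$, the law of $x_{2^k}$ dominates $c$ times the law of the *noiseless* image of a uniformly distributed point of $V_n$.

Consider therefore a cycle of level $n$ with a uniform initial point and with its first $2^k$ noise variables set to zero. By Lemma 2, the six endpoints are tracked with probability at least $1/2$. In that event $\phi(W_1)\supset[0,1]$, and (13) gives

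$$\int_{W_1}\ln^+\frac1{|\phi(u)|}\,du\ge\int_0^1\frac{(1-z)\,dz}{C\zeta(R-z)^2}\ge\frac{\ln\zeta-1}{C\zeta},$$

where we used $R-1\le1/\zeta$. By the Markov property, for every $x_0\in V_n$,

$$\mathbb E\,\ln^+\frac{d_n}{|x_{2^n-1}|}\ge\frac{c\,(\ln\zeta-1)}{\zeta}.$$

Integrate over $x_0\in V_n$, and use stationarity together with $\nu(V_n)\ge2^{-n-1}$. Inequality (21) becomes

$$2^n\lambda\le C-c\ln\zeta.$$

With (15), this proves (5) for $\zeta\ge\zeta_0$ and completes the proof of the theorem. ∎

## 7. Concluding remarks

The two signs arise from the same effect: noise changes how often the orbit comes close to the maximum of the map. When $\zeta$ is near $1$, each cycle gains a stretching $\gamma$, which without noise is cancelled by the closest approaches to $x=0$. Noise cuts these approaches off, and expansion prevails. When $\zeta$ is large, the return map has a nearly flat stretch around its critical point. Noise carries the orbit into it with a frequency of order at least $1/(\zeta t_x)$, and the accumulated contraction outgrows the bounded gain per cycle.

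Consequently, neither a $q$-exponential sensitivity at $\sigma=0$ nor the existence of a crossover time implies chaos at later times. The interpretation of $\alpha$ relaxation as exponential growth of $\xi_t$ [1, 2] depends on the universality class. For large $\zeta$, the sensitivity decays exponentially on the time scale $t_x$.

The result also extends slightly off the critical point. At fixed $\sigma$, the transition density of (1) is positive and continuous in $\mu$, so $\lambda$ is continuous in $\mu$. For even $\zeta$, the onset of chaos is a limit of band-merging parameters, whose noiseless Lyapunov coefficients are positive [13]. For even $\zeta\ge\zeta_0$, therefore, every sufficiently weak noise makes the coefficient of some of these chaotic maps negative. Noise-induced order in the sense of Refs. [9, 12] thus occurs at arbitrarily small amplitudes.

Some questions remain. We have not computed $\eta_0$ or $\zeta_0$, and the theorem does not cover the logistic case $\zeta=2$, where the evidence for a positive coefficient is still numerical [3, 4]. Case II shows that no argument valid for all $\zeta$ can settle that case. We also do not claim that the factor $\ln\zeta$ is optimal. At which nonlinearity does the sign change, and can it oscillate with $\ln\sigma$ in between?
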